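\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{\bf The elastic enhancement factor between regular and chaotic dynamics \\ at arbitrary antenna coupling and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the elastic enhancement factor $W$ of a time reversal invariant two-port cavity described by the Rosenzweig--Porter model. For every antenna coupling, every absorption $\alpha>0$ and every finite chaoticity $\kappa$, the variances of the scattering matrix are given by geometrically convergent series of finite-dimensional integrals, with an explicit remainder bound. For equal antennas and Gaussian mode amplitudes we prove that $W<3$ at all of these parameters, including $\kappa=0$. For strong absorption we derive a closed formula for $W$ through order $1/\alpha$, with an error that is uniform over the whole transition. The series and the closed formula also cover the non-Gaussian amplitudes of a rectangular cavity. For such a cavity, with weak antennas and weak absorption, we prove that $W$ is not a monotonic function of $\kappa$.
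\end{abstract}

\pacs{05.45.Mt,03.65.Nk}
\maketitle

\section{Introduction}

The excess of elastic over inelastic fluctuations in resonance scattering has been studied since the work of Moldauer \cite{Moldauer}. For fully chaotic systems it is described exactly by the Gaussian Orthogonal Ensemble (GOE) \cite{VWZ,FSS}, as reviewed in \cite{FS2026}. Sokolov and Zhirov \cite{SZ} showed that in a two-port device it depends separately on the absorption and on the transmission of the antennas.

Much less is known between regular and chaotic dynamics. {\L}awniczak et al. \cite{Law} measured the enhancement factor of a rectangular microwave cavity, for which they fitted a chaoticity parameter $\kappa=2.8$. They found it to be smaller than 3 and larger than that of a chaotic rough cavity, but had no theory with which to compare the data. Kharkov and Sokolov \cite{KS} had related the factor to the spectral form factor for weak channels. They evaluated it for broken time reversal symmetry, using the result of \cite{Kunz}. Bia{\l}ous and Sirko \cite{BS} later applied the same relation to semi-Poisson statistics. For preserved time reversal symmetry, integral representations of the level correlations of the closed system were given in \cite{DK,GK}. Finite coupling has been treated by a rescaled Breit--Wigner approximation for Poisson and GOE spectra \cite{GS}, and by simulations in the transition region \cite{Celardo,Zhang}. We know of no exact result with both the coupling and the chaoticity finite, which is the situation of the experiment.

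In this paper we obtain three such results: an exact series, Eq.~(\ref{series}), a strict bound, Eq.~(\ref{bound}), and a closed formula at strong absorption, Eq.~(\ref{closed}). The tools are classical. They are Lloyd's averaging over Cauchy disorder \cite{Lloyd}, Hoeffding's orthogonal decomposition \cite{Hoeffding,ES}, rank-one martingale differences of resolvents \cite{Bai}, and the removal of one level at a time \cite{AAT}. The work is entirely analytical.

For ports $a$ and $b$ the enhancement factor is
\begin{equation}
W=\frac{\sqrt{\var S_{aa}\,\var S_{bb}}}{\var S_{ab}},\qquad
\var S_{cd}=\av{|S_{cd}|^2}-|\av{S_{cd}}|^2 .
\end{equation}
For Gaussian mode amplitudes and vanishing antenna coupling it reduces to \cite{FSS,KS}
\begin{equation}\label{weak}
W=3-\alpha\int_0^\infty d\tau\,e^{-\alpha\tau}\,b_2(\tau,\kappa),
\end{equation}
where $\alpha$ is the internal absorption and $b_2$ is the two-level form factor. The antennas of \cite{Law} had transmissions near $0.75$. Even complete knowledge of $b_2$ would therefore not describe that experiment.

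\section{Random matrix model of a cavity with two antennas}

The closed cavity is described by the Rosenzweig--Porter matrix \cite{RP}
\begin{equation}
H=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_N)+\sqrt t\,V .
\end{equation}
Here $V$ is real symmetric, with zero diagonal and independent standard Gaussian entries above it. The levels $\varepsilon_l$ are independent, with the Lorentzian density $N/[\pi(\varepsilon^2+N^2)]$. We work at zero energy and let $N\to\infty$. The unperturbed levels then form a Poisson sequence with spacing $\Delta=\pi$.

Absorption gives each level the width $2\eta>0$, and the perturbation gives it the golden-rule width $2t$. In units of $\Delta/2\pi$ these widths are
\begin{equation}
\alpha=4\eta,\qquad g=4t=\pi\kappa^2 .
\end{equation}
The last equality matches the ratio of coupling to level spacing with the one at the band centre in \cite{Law}, where the envelope of the levels was Gaussian.

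The amplitudes of the unperturbed modes at the antennas form an $N\times2$ matrix $w$, independent of $H$. Its entries are independent copies of a symmetric real variable with unit variance and finite moments of all orders. We denote the cumulants by
\begin{equation}
k_4=\av{w^4}-3,\qquad k_6=\av{w^6}-15\av{w^4}+30 .
\end{equation}
The Green function, the normalized impedance and the scattering matrix are
\begin{equation}
G=(\eta+iH)^{-1},\qquad Z=w^TGw,\qquad S=2\,(1+i\theta+x^{1/2}Zx^{1/2})^{-1}-1 .
\end{equation}
The diagonal $2\times2$ matrices $x>0$ and $\theta$ contain the couplings and the reactances of the antennas. The action of the antennas as scatterers is thus included.

Put $X=Z-1$, $s=x(1+x+i\theta)^{-1}$ and $\omega=x^{1/2}(1+x+i\theta)^{-1}$. Then
\begin{equation}\label{R}
S=S|_{X=0}-2\omega R\,\omega,\qquad R=(1+Xs)^{-1}X .
\end{equation}
We will see that $\av R\to0$. The transmission coefficients are therefore $T_c=4|\omega_c|^2=4|s_c|^2/x_c=4(\re s_c-|s_c|^2)$, and
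\begin{equation}
\var S_{cd}=\tfrac14T_cT_d\var R_{cd}.
\end{equation}

We regard all quantities as functions of $e_l=i\varepsilon_l$. For $\re e_l\ge0$ we have $\re Z\ge0$, where $\re$ of a matrix means its Hermitian part. Lloyd's rule is the Poisson integral formula: if a function is bounded and holomorphic in this half-plane, then averaging it over $\varepsilon_l$ amounts to setting $e_l=N$.

\section{The variances of the scattering matrix elements}

For a finite set $J$ of levels, let $\varepsilon_J$, $V_J$ and $w_J$ be the corresponding blocks. Define the $2\times2$ matrix
\begin{equation}\label{RJ}
R^J=w_J^T\big[\eta+t+i\varepsilon_J+i\sqrt t\,V_J+w_Js\,w_J^T\big]^{-1}w_J,\qquad R^\emptyset=0 .
\end{equation}
Our first result is that the variances have limits as $N\to\infty$, given by
\begin{equation}\label{series}
\var S_{cd}=\frac{T_cT_d}{4}\sum_{n=1}^\infty r_n^{cd},\qquad
r_n^{cd}=\frac1{n!}\int_{\mathbb R^n}\frac{d^n\varepsilon}{\pi^n}
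\Big\langle\Big|\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}R^J_{cd}\Big|^2\Big\rangle .
\end{equation}
The remaining average is over the amplitudes and couplings of $n$ levels only. Let
\[
u_*=\min(1+\alpha/g,\;1+1/x_a,\;1+1/x_b).
\]
For every $1<u<u_*$ the remainder obeys
\begin{equation}\label{tail}
0\le\frac{T_cT_d}{4}\sum_{n>m}r_n^{cd}\le\frac{u^{-m-1}}{(1+x_c-ux_c)(1+x_d-ux_d)} .
\end{equation}
Thus $W$ is determined to any accuracy at every coupling, absorption and chaoticity. The first term,
\begin{equation}
\frac{T_cT_d}{4}\,r_1^{cd}=T_cT_d\Big\langle\frac{w_c^2w_d^2}{\alpha+g+4w_a^2\re s_a+4w_b^2\re s_b}\Big\rangle ,
\end{equation}
has the form of Moldauer's width fluctuation formula, with the spreading width added to the absorption.

To prove both statements at once, fix $0<u<u_*$. Take $N_u=\lfloor uN\rfloor$ levels with the same Lorentzian density. Replace $\eta$ by $\eta_u=\eta+t-ut>0$, and $X$ by $Z-u$. The physical system is $u=1$. With $\Lambda=s^{-1}-u$ we have
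\begin{equation}\label{Rbounded}
R=s^{-1}-s^{-1}(\Lambda+Z)^{-1}s^{-1},\qquad \lambda_c\equiv\re\Lambda_c=1+1/x_c-u>0 .
\end{equation}
Hence $R$ is holomorphic in the $e_l$ and bounded uniformly in $N$. We show that $\var R_{cd}\to\sum_nu^nr_n^{cd}$.

\emph{Decomposition.} Let $\av\cdot_J$ be the average over all $\varepsilon_l$ with $l\notin J$, at fixed $w$ and $V$. The matrices
\[
R_I=\sum_{J\subset I}(-1)^{|I|-|J|}\av R_J
\]
add up to $R$. They are mutually orthogonal, because $R_I$ depends on $\varepsilon_l$ only for $l\in I$ and has zero mean in each of these variables. By the symmetry between levels,
\begin{equation}\label{hoeff}
\av{|R_{cd}|^2}=\sum_{n\ge0}\binom{N_u}{n}\av{|(R_{\{1,\dots,n\}})_{cd}|^2}.
\end{equation}

\emph{Limit of each term.} Let $I=\{1,\dots,n\}$. Let $G_0$ and $w_0$ belong to the other levels, and let $V_0$ be the block that couples $I$ to them. Block inversion gives
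\begin{equation}\label{schur}
R=R_*+U^T(B+e_I)^{-1}U ,
\end{equation}
where
\begin{gather*}
X_0=w_0^TG_0w_0-u,\qquad R_*=(1+X_0s)^{-1}X_0,\qquad U_0=w_I-i\sqrt t\,V_0G_0w_0,\\
U=U_0(1+sX_0)^{-1},\qquad B=\eta_u+i\sqrt t\,V_I+tV_0G_0V_0^T+UsU_0^T .
\end{gather*}
The matrix $B+e_I$ is a Schur complement of $\eta_u+iH+w\Lambda^{-1}w^T$, so $\re B\ge\eta_u$.

By Lloyd's rule we set $e_l=N$ outside $I$. Then $\|G_0\|\le1/N$. Also $NG_0\to1$ in probability, because $\|V\|$ is of order $\sqrt N$. The law of large numbers gives
\[
R_*\to0,\qquad U\to w_I,\qquad B\to\eta+t+i\sqrt t\,V_I+w_Is\,w_I^T .
\]
All moments of $U$ and $B$ stay bounded, since $(1+sX_0)^{-1}$ is bounded. Setting $e_j=N$ for $j\in I\setminus J$ removes these levels in the limit, so $\av R_J\to R^J$. In particular $\av R$ and the term $n=0$ tend to zero.

To integrate over the $\varepsilon_j$ we need a dominating function. Write $\mathcal G=(B+e_I)^{-1}$, $d=(\eta_u+e_I)^{-1}$ and $B'=B-\eta_u$. Then $\|\mathcal G\|\le1/\eta_u$ and
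\[
\mathcal G=d-dB'\mathcal G=d-dB'd+dB'\mathcal GB'd .
\]
Consequently $|(\mathcal GU)_{jc}|\le C|d_j|$, and $|\mathcal G_{jk}|\le C|d_jd_k|$ for $j\ne k$. Here $C$ is polynomial in $\|U\|$ and $\|B\|$. Each term of $\partial_{e_1}\cdots\partial_{e_n}R$ is a chain of such factors in which every index occurs twice. It is therefore bounded by $C\prod_j|d_j|^2$.

The matrix $R_I$ is the $n$-fold difference of $R$ between $e_j=i\varepsilon_j$ and $e_j=N$. Integrating the derivative from both points horizontally to infinity gives
\[
\|R_I\|\le C\prod_j\big(|\eta_u+i\varepsilon_j|^{-1}+N^{-1}\big).
\]
After the Lorentzian weights and the binomial factor are included, the averaged integrand in (\ref{hoeff}) is dominated by a constant times $\prod_j(\eta_u^2+\varepsilon_j^2)^{-1}$. The $n$th term thus tends to $u^nr_n^{cd}$.

\emph{Interchange of the limit and the sum.} If the $n$th term of (\ref{hoeff}) is weighted by $n$, the sum equals $N_u$ times the mean variance of $R_{cd}$ with respect to $\varepsilon_1$ alone. Use (\ref{schur}) with $I=\{1\}$, now without averaging the other levels. This variance is at most $|U_cU_d|^2/(N\re B)$. Since $R$ is bounded for all $\varepsilon_1$, we have $|U_cU_d|\le{\rm const}\cdot\re B$. The weighted sum is therefore at most ${\rm const}\cdot\av{\re B}$, which is bounded in $N$ by Lloyd's rule. The tails of (\ref{hoeff}) are thus uniformly small, and $\var R_{cd}\to\sum_nu^nr_n^{cd}$. For $u=1$ this is (\ref{series}).

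\emph{Remainder.} The matrix $2\lambda^{1/2}(\Lambda+Z)^{-1}\lambda^{1/2}-1$ is a contraction. Equation (\ref{Rbounded}) then gives
\[
\sum_nu^nr_n^{cd}\le\big(4\lambda_c\lambda_d|s_cs_d|^2\big)^{-1}.
\]
Multiplying by $T_cT_d/4$ and using $r_n^{cd}\ge0$ proves (\ref{tail}).

\section{The upper bound for the elastic enhancement factor}

Let the antennas be equal and the amplitudes Gaussian. Our second result is that
\begin{equation}\label{bound}
W<3\qquad\text{for all } x>0,\ \theta,\ \alpha>0\text{ and } 0\le\kappa<\infty .
\end{equation}

The law of $R$ is invariant under $R\to O^TRO$ for orthogonal $O$. A rotation by $\pi/4$ gives $\var(R_{aa}-R_{bb})=4\var R_{ab}$. In terms of the Hermitian form
\[
\mathcal Q(A)=|A_{ab}|^2-\re(A_{aa}\bar A_{bb}),
\]
this means
\begin{equation}\label{deficit}
3\var R_{ab}-\var R_{aa}=\av{\mathcal Q(R-\av R)} .
\end{equation}

Put $R^{(k)}=\av R_{\{1,\dots,k\}}$. The increments $R^{(k)}-R^{(k-1)}$ are mutually orthogonal. By Lloyd's rule each of them comes from changing the single entry $e_k$ from $N$ to $i\varepsilon_k$. By (\ref{schur}) it is therefore a complex multiple of a rank-one matrix $U^TU$. On such matrices $\mathcal Q$ is nonnegative:
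\begin{equation}\label{rankone}
\mathcal Q(U^TU)=2\,[\im(U_a\bar U_b)]^2 .
\end{equation}
Since $R^{(0)}\to0$, this proves $W\le3$.

This part of the argument does not depend on the form of the perturbation. If $\sqrt t\,V$ is replaced by any fixed real symmetric matrix, then $\|G\|\le1/N$ at $e_l=N$, so $R^{(0)}$ has variance $O(1/N)$. Hence $\var S_{aa}\le3\var S_{ab}+O(1/N)$ for every such perturbation of the Poisson spectrum.

It remains to exclude equality in (\ref{bound}). Let $\mathcal Q_n$ be the integral in (\ref{series}) with the squared modulus replaced by $\mathcal Q$. Section III shows that for $k=\lfloor uN\rfloor$ and $0\le u\le1$,
\[
\av{\mathcal Q(R^{(k)})}\to f(u)=\sum_{n\ge1}u^n\mathcal Q_n .
\]
By (\ref{rankone}) the function $f$ is nondecreasing, and $f(0)=0$. If $W=3$, then $f(1)=0$ and all $\mathcal Q_n$ vanish. We show that $\mathcal Q_2>0$.

Let $w_1,w_2$ be the amplitude rows of two levels. Put
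\[
m_j=\eta+t+i\varepsilon_j+s|w_j|^2,\qquad h=i\sqrt t\,V_{12}+s\,w_1\cdot w_2 .
\]
The alternating sum is $A-w_2^Tw_2/m_2$, where
\[
A=\frac{U^TU}{m_2-h^2/m_1},\qquad U=w_2-\frac h{m_1}w_1 .
\]
The form $\mathcal Q$ vanishes on $w_2^Tw_2$. The cross term is proportional to $w_\perp Aw_\perp^T$, with $w_\perp\cdot w_2=0$. This quantity is holomorphic for $\re e_1\ge0$ and decays as $e_1^{-2}$, so its integral over $\varepsilon_1$ vanishes. What remains is $\mathcal Q(A)$. By (\ref{rankone}) it is a positive multiple of $[\det(w_1,w_2)\im(h/m_1)]^2$, which is nonzero almost everywhere, also at $t=0$. This proves (\ref{bound}).

\section{The elastic enhancement factor at strong absorption}

We return to general amplitudes and unequal antennas. Define
\begin{equation}
q=\frac{\alpha}{\alpha+g},\qquad p=1-q,\qquad W_0=2+(1+k_4)q .
\end{equation}
Our third result is
\begin{equation}\label{closed}
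W=W_0+\frac4\alpha\Big[A_1-A_2\re(s_a+s_b)+|s_a|^2+|s_b|^2-2qW_0\re(s_a\bar s_b)\Big]+O(\alpha^{-3/2}),
\end{equation}
with
\begin{align}
A_1&=p^2\Big[\tfrac12+(1+k_4)q+\tfrac14(3+2k_4)q^2\Big],\\
A_2&=1-2q+\big(k_4-k_4^2+\tfrac12k_6\big)q^2+(1+k_4)q^3 .
\end{align}
The constant in the error depends only on the law of $w$ and on an upper bound for $x$. In particular it does not depend on $\kappa$. The term $q$ is the counterpart of a term found in \cite{KS} for broken time reversal symmetry and weak channels.

In the derivation $\nu=1/\eta=4/\alpha$. The limit $N\to\infty$ is taken first, along a subsequence on which the averages used converge. We write $F\prec\nu^m$ if every $L^k$ norm of $F$ is $O(\nu^m)$ for $\nu\le1$, uniformly in $t$. The sign $\simeq$ allows a remainder smaller by a factor $\nu^{1/2}$ than the last power of $\nu$ shown.

Put $\chi=\tr G-1$. We will use
\begin{equation}\label{ward}
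G\bar G=\tfrac\nu2(G+\bar G),\qquad \tr G\bar G=\nu(1+\re\chi).
\end{equation}
By Lloyd's rule, every polynomial in $X$, $\chi$ and their $\eta$-derivatives that has no constant term and no conjugates has zero limiting mean. The same holds for the variable $Y$ below.

\emph{Adding one level.} Let $G^{(l)}$ be the Green function without level $l$, and let $v$ be the Gaussian vector that couples this level to the others. A prime denotes $\partial_\eta$, and $\delta F=F-F^{(l)}$. Then
\begin{equation}
G_{ll}=\frac1{\zeta+i\varepsilon_l},\qquad \zeta=\eta+t\,v^TG^{(l)}v,\qquad (G^2)_{ll}=\zeta'G_{ll}^2,\qquad\delta\chi=\zeta'G_{ll}.
\end{equation}
Since $\re\zeta=\eta(1+t|G^{(l)}v|^2)\ge\eta|\zeta'|$, the quantities
\[
\sigma=\eta/\re\zeta,\qquad \rho=\sigma\zeta'
\]
have modulus at most 1, and $|\delta\chi|\le\nu$.

Consider a sum over $l$ whose terms are at least quadratic in $G_{ll}$ and $\bar G_{ll}$. As $N\to\infty$, the sum and the average over $\varepsilon_l$ together become $\int d\varepsilon/\pi$, by dominated convergence. The integrals needed are
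\begin{equation}\label{ints}
\int\frac{d\varepsilon}\pi G_{ll}^2=0,\qquad\int\frac{d\varepsilon}\pi|G_{ll}|^2=\nu\sigma,\qquad\int\frac{d\varepsilon}\pi G_{ll}^2\bar G_{ll}=\frac{\nu^2\sigma^2}2 .
\end{equation}

For $\chi$ itself, subtract from each $G_{ll}$ its mean $(N+\zeta)^{-1}$ over $\varepsilon_l$. The sum of these means has modulus at most 1 and expectation tending to 1. It therefore tends to 1 in every $L^k$. Each centred term is uncorrelated with $F^{(l)}$. For any polynomial $F$ in $\chi$ and $\bar\chi$ we thus obtain
\begin{equation}\label{stein}
\av{\bar\chi F}=\Big\langle\int\frac{d\varepsilon}\pi\,\bar G_{ll}\,\delta F\Big\rangle .
\end{equation}

\emph{Size of the fluctuations.} Apply the same subtraction at finite $N$ to $F=\chi^k\bar\chi^{k-1}$. It gives
\[
\av{|\chi|^{2k}}\le C_k\nu\av{(|\chi|+\nu)^{2k-2}}+o(1)\av{|\chi|^{2k}}^{1-1/2k}.
\]
By induction all moments are bounded in $N$, which justifies the limits above, and $\chi\prec\nu^{1/2}$. The argument also holds for complex $\eta$. Cauchy's estimate on a circle of radius $\eta/2$ then gives $\tr G^2=-\chi'\prec\nu^{3/2}$.

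Put $Y=v^TG^{(l)}v-1$. The $L^k$ norm of a centred quadratic form in independent variables is at most a constant times the Hilbert--Schmidt norm of its matrix \cite{Whittle}. Hence $X$, $Y$ and $\eta Y'$ are all $\prec\nu^{1/2}$. Now
\begin{equation}\label{rhosigma}
\sigma=\frac q{1+p\re Y},\qquad\rho=\frac{q+p\,\eta Y'}{1+p\re Y}.
\end{equation}
If the denominator is expanded to $m$ terms, the remainder is $\sigma$ or $\rho$ times $(-p\re Y)^m$. It is therefore $\prec\nu^{m/2}$ however small the denominator may be. This is what makes the result uniform in $\kappa$. In particular $\sigma-q$ and $\rho-q$ are $\prec\nu^{1/2}$.

\emph{Second moments.} Put $D=\sum_l|G_{ll}|^2$ and $D_2=\sum_lG_{ll}^2$. Equations (\ref{ward}), (\ref{ints}) and (\ref{stein}) give
\[
\av{|\chi|^2}=\nu\av\rho,\quad\av D=\nu\av\sigma,\quad
\av{\bar\chi\tr G^2}=\tfrac12\nu^2\av{|\rho|^2},\quad\av{\tr G^2\bar G}=\tfrac12\nu^2 .
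\]
Averaging over $v$ then yields
\[
\av{|Y|^2}\simeq\nu(2+q),\qquad\av{\chi\bar Y}\simeq\nu q,\qquad\av{\bar YY'}\simeq-\nu^2(1+q^2/2).
\]
Expansion of (\ref{rhosigma}) to second order gives
\begin{gather}
\av\sigma\simeq q+\tfrac12\nu p^2q(2+q),\qquad\av\rho\simeq q+\tfrac14\nu p^2(2+4q+3q^2),\\
\av{\chi\sigma}\simeq\av{\chi\rho}\simeq-\tfrac12\nu pq^2 .
\end{gather}

At fixed $H$, the cumulants of the forms $w_a^TAw_a$ and $w_a^TBw_a$ with symmetric $A$ and $B$ are
\begin{align*}
K(A,B)&=2\tr AB+k_4\sum_lA_{ll}B_{ll},\\
K(A,A,B)&=8\tr A^2B+4k_4\sum_l\big[2A_{ll}(AB)_{ll}+B_{ll}(A^2)_{ll}\big]+k_6\sum_lA_{ll}^2B_{ll}.
\end{align*}
Therefore $\av{|X_{ab}|^2}=\nu$, $\av{X_{aa}\bar X_{bb}}\simeq\nu q$, and
\begin{equation}\label{second}
\av{|X_{aa}|^2}=\nu\big(2+\av\rho+k_4\av\sigma\big)\simeq\nu W_0+\nu^2A_1 .
\end{equation}

\emph{Third moments.} The same rules give
\begin{gather*}
\av{\chi^2\bar\chi}=2\nu\av{\chi\rho}+\tfrac12\nu^2\av{\rho^2}\simeq\nu^2(q^3-q^2/2),\qquad
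\av{\chi\tr G\bar G}\simeq\tfrac12\nu^2q,\\
\av{\chi D}=\nu\av{\chi\sigma}+\tfrac12\nu^2\av{\rho\sigma}\simeq\tfrac12\nu^2q^3,\qquad
\Big\langle\sum_lG_{ll}(G\bar G)_{ll}\Big\rangle\simeq\tfrac12\nu^2q,\\
\av{\bar\chi D_2}\simeq\Big\langle\sum_l\bar G_{ll}(G^2)_{ll}\Big\rangle\simeq\Big\langle\sum_lG_{ll}^2\bar G_{ll}\Big\rangle\simeq\tfrac12\nu^2q^2 .
\end{gather*}
Averaging over $w$ first, we find
\begin{align*}
\av{X_{aa}^2\bar X_{aa}}&=\av{\chi^2\bar\chi+2\chi K(G,\bar G)+\bar\chi K(G,G)+K(G,G,\bar G)}\simeq\nu^2\Omega_1,\\
\av{X_{ab}^2\bar X_{aa}}&=\av{\bar\chi\tr G^2+K(G^2,\bar G)}\simeq\nu^2\Omega_2,\\
\av{X_{aa}|X_{ab}|^2}&=\nu\av{X_{aa}(1+\re X_{aa})}\simeq\tfrac12\nu^2W_0,
\end{align*}
where
\begin{align*}
\Omega_1&=4+2q+\tfrac12q^2+q^3+k_4\big(4q+\tfrac52q^2+q^3\big)+\tfrac12k_6q^2,\\
\Omega_2&=1+\tfrac12(1+k_4)q^2 .
\end{align*}

\emph{Fourth moments.} Removing a level changes $G$ by a rank-one matrix of trace norm at most $\nu$. Thus $|\delta D|$ and $|\delta D_2|$ are at most $2\nu^2$. For $F=D-\nu q$, Eq.~(\ref{ints}) gives
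\[
\av{F^2}=\nu\av{(\sigma-q)F^{(l)}}+O(\nu^3),
\]
so $\av{F^2}=O(\nu^3)$. In the same way $\av{|D_2|^2}=O(\nu^3)$.

At fixed $H$, the covariances of $X$ are built from $\tr G\bar G$, $D$, $\tr G^2$ and $D_2$. These equal $\nu$, $\nu q$, $0$ and $0$, up to $O(\nu^{3/2})$ in $L^2$. The cumulants of order $n=3,4$ are bounded by a constant times $\|G\|^{n-2}\tr G\bar G\prec\nu^{n-1}$. Finally, (\ref{stein}) gives $\av{|\chi|^4}\simeq2\nu^2q^2$ and $\av{\chi^3\bar\chi}=O(\nu^{5/2})$. The fourth moments of $X$ therefore obey Wick's rule up to $O(\nu^{5/2})$, with each $X$ paired with an $\bar X$.

\emph{The variances.} Since $\|(s^{-1}+X)^{-1}\|\le\max x_c$, we have $R=X-XsX+XsXsX+O(\|X\|^4)$. Collecting the moments gives
\begin{align*}
\var R_{aa}&\simeq\nu W_0+\nu^2\big[A_1-2\Omega_1\re s_a-2\Omega_2\re s_b+2W_0^2|s_a|^2+2|s_b|^2\big],\\
\var R_{ab}&\simeq\nu+\nu^2\big[W_0\big(|s_a|^2+|s_b|^2-\re s_a-\re s_b\big)+2q\re(s_a\bar s_b)\big].
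\end{align*}
Exchanging $a$ and $b$ gives $\var R_{bb}$. Since $W_0\ge1$ and $\Omega_1+\Omega_2-W_0^2=A_2$, the ratio that defines $W$ yields (\ref{closed}).

\section{Results for the rectangular and rough cavities}

The rough cavity corresponds to $q\to0$. For any amplitudes, Eq.~(\ref{closed}) becomes
\begin{equation}
W=2+\frac{2-T_a-T_b}{\alpha}+O(\alpha^{-3/2}).
\end{equation}
This agrees with (\ref{weak}) at $T=0$, and with the exact GOE value $W=2$ at $T=1$ \cite{SZ}.

For a Poisson spectrum with Gaussian amplitudes and equal antennas we obtain $W=3-16|s|^2/\alpha+O(\alpha^{-3/2})$, in accord with (\ref{bound}). With $s_b\to0$ the correction is instead $+4|s_a|^2/\alpha$. The assumption of equal antennas in (\ref{bound}) therefore cannot be dropped.

The modes of a rectangle are not Gaussian. We model them by $w=2\sin\phi_1\sin\phi_2$ with independent uniform phases, so that $k_4=-3/4$ and $k_6=5/2$. For $\kappa=0$ and equal antennas,
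\begin{equation}
W=\frac94+\frac{13\re s-20|s|^2}{2\alpha}+O(\alpha^{-3/2}).
\end{equation}
The leading value $9/4$ is known from coherent backscattering in acoustic cavities \cite{Catheline}. Within this model it replaces 3 as the integrable reference for the experiment of \cite{Law}.

Table \ref{tab} lists values of (\ref{closed}) near the experimental parameters. They are only indicative, because $\alpha=5$ is not large and we have not computed the constant in the remainder. They reproduce the observed ordering, with the rectangle below 3 and above the chaotic cavity, already at $\kappa=0$. That ordering alone is thus no evidence of internal chaos. Moreover, \cite{Law} attributed the fitted value $\kappa=2.8$ to scattering on the antennas, which our model already contains through $s$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Mode amplitudes & $\kappa=0$ & $\kappa=2.8$ & $\kappa\to\infty$\\
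\hline
Gaussian & 2.80 & 2.35 & 2.10\\
\hline
Rectangle & 2.45 & 2.15 & 2.10\\
\hline
\end{tabular}
\caption{Equation (\ref{closed}) without its remainder, for $\alpha=5$ and $s_a=s_b=1/4$. This corresponds to $x=1/3$, $\theta=0$ and $T=0.75$.}
\label{tab}
\end{table}

It was suggested in \cite{KS,Law} that $W$ can serve as a measure of internal chaos. At strong absorption Eq.~(\ref{closed}) supports this, since $W_0$ determines $q$. The sensitivity is four times smaller for the rectangle than for Gaussian amplitudes.

At weak absorption the suggestion fails for the rectangle. For $\alpha<3/2$ and sufficiently weak antennas, $W$ is below its $\kappa=0$ value at some $\kappa$ and above it at a larger one. To see this, let $x\to0$. The moments of $X$ are bounded at any fixed $\alpha$, so the exact part of (\ref{second}) gives
\begin{equation}
W=2+\av\rho-\tfrac34\av\sigma .
\end{equation}
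For small $t$ both averages equal $1-t\nu+O(t^2)$. Hence $W=9/4-t\nu/4+O(t^2)$, which is below $9/4$.

For every $t$, the positivity of $\re G$ implies
\[
\av{|\chi|^2}=2\av{(\re\tr G)^2}-2\ge2\av{\tr(\re G)^2}-2=\nu-2 .
\]
Therefore $\av\rho\ge1-\alpha/2$. Next, $1/\sigma=1+t|G^{(l)}v|^2$, and $|G^{(l)}v|^2$ decreases with $\eta$. At a large value $\eta_1$ it equals $(1+\re Y)/\eta_1$. This exceeds $1/(2\eta_1)$ except with probability $O(1/\eta_1)$, uniformly in $t$. Hence $\av\sigma\to0$ as $t\to\infty$, and $\liminf W\ge3-\alpha/2>9/4$. These strict inequalities persist for small $x>0$.

\section{Conclusions}

We determined the elastic enhancement factor of the time reversal invariant Rosenzweig--Porter model at arbitrary antenna coupling, absorption and chaoticity, as a series with a controlled remainder. For equal antennas and Gaussian amplitudes it is always smaller than 3. At strong absorption it is given by a closed formula that holds across the whole transition and includes the mode statistics of a rectangle. For a weakly absorbing rectangle with weak antennas it does not vary monotonically with the chaoticity.

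The results are proved for the model of Section II, with its Lorentzian envelope and independent amplitudes. The series converges slowly when $g\gg\alpha$, and we have not summed it in closed form at moderate absorption. We also leave open whether $W$ decreases with $\kappa$ at every absorption when the amplitudes are Gaussian.

\begin{thebibliography}{99}
\bibitem{Moldauer} P. A. Moldauer, Phys. Rev. {\bf 123}, 968 (1961).
\bibitem{VWZ} J. J. M. Verbaarschot, H. A. Weidenm\"uller, and M. R. Zirnbauer, Phys. Rep. {\bf 129}, 367 (1985).
\bibitem{FSS} Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, J. Phys. A {\bf 38}, 10731 (2005).
\bibitem{FS2026} Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{SZ} V. V. Sokolov and O. V. Zhirov, arXiv:1411.6211.
\bibitem{Law} M. {\L}awniczak, M. Bia{\l}ous, V. Yunko, S. Bauch, and L. Sirko, Phys. Rev. E {\bf 91}, 032925 (2015).
\bibitem{KS} Y. A. Kharkov and V. V. Sokolov, Phys. Lett. B {\bf 718}, 1562 (2013).
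\bibitem{Kunz} H. Kunz and B. Shapiro, Phys. Rev. E {\bf 58}, 400 (1998).
\bibitem{BS} M. Bia{\l}ous and L. Sirko, arXiv:2301.07214.
\bibitem{DK} N. Datta and H. Kunz, arXiv:cond-mat/0006488.
\bibitem{GK} T. Guhr and H. Kohler, arXiv:math-ph/0012047.
\bibitem{GS} T. Gorin and T. H. Seligman, arXiv:cond-mat/0108069; R. Sch\"afer, T. Gorin, T. H. Seligman, and H.-J. St\"ockmann, arXiv:nlin/0212021.
\bibitem{Celardo} G. L. Celardo, F. M. Izrailev, V. G. Zelevinsky, and G. P. Berman, arXiv:cond-mat/0703449.
\bibitem{Zhang} X. Zhang, W. Zhang, J. Che, and B. Dietz, arXiv:2305.12840.
\bibitem{Lloyd} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Stat. {\bf 19}, 293 (1948).
\bibitem{ES} B. Efron and C. Stein, Ann. Stat. {\bf 9}, 586 (1981).
\bibitem{Bai} Z. Bai and J. W. Silverstein, {\it Spectral Analysis of Large Dimensional Random Matrices} (Springer, New York, 2010).
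\bibitem{AAT} R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C {\bf 6}, 1734 (1973).
\bibitem{RP} N. Rosenzweig and C. E. Porter, Phys. Rev. {\bf 120}, 1698 (1960).
\bibitem{Whittle} P. Whittle, Theory Probab. Appl. {\bf 5}, 302 (1960).
\bibitem{Catheline} S. Catheline, T. Gallot, P. Roux, G. Ribay, and J. de Rosny, Wave Motion {\bf 48}, 214 (2011).
\end{thebibliography}

\end{document}
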